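\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Skew Axial Algebras of Monster Type without Primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{no}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\kp}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\be}{\bar e}
\newcommand{\mon}[1]{\mathcal{M}(#1)}
\newcommand{\GenG}[1]{\langle #1\rangle}
\newcommand{\GenA}[1]{\langle\!\langle #1\rangle\!\rangle}

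\begin{document}
\maketitle

\begin{abstract}
Turner proved that a primitive $2$-generated axial algebra of Monster type $(\al,\bt)$ with skew axet $X'(k+2k)$ has $k=1$ and $\al+\bt=1$. We remove the assumption of primitivity. In every characteristic other than $2$, we show that $k$ is odd and that $\al+\bt=1$ still holds. In characteristic $0$, we find exactly which triples $(k,\al,\bt)$ occur. The possible values of $k$ are $1$, $3$, $5$ and $15$.
\end{abstract}

\section{Introduction}

An axial algebra is a commutative algebra generated by idempotents, called axes, whose eigenspaces multiply according to a fusion law. The definition is due to Hall, Rehren and Shpectorov \cite{HRS1,HRS2}, and the law $\mon{\al,\bt}$ of Monster type is modelled on the Griess algebra. The study of the $2$-generated algebras goes back to Sakuma \cite{Sak} and Rehren \cite{Reh}. For primitive axes, the symmetric algebras were classified by Yabe \cite{Y1}, with the last cases settled by Franchi, Mainardis and M\textsuperscript{c}Inroy (see \cite{MM}), and the symmetry assumption is removed in \cite{FMMT}.

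M\textsuperscript{c}Inroy and Shpectorov \cite{MS} showed that the axes of a $2$-generated algebra form either a regular axet $X(n)$ or a skew axet $X'(k+2k)$, and they asked which skew axets occur. Turner answered this for primitive algebras in \cite{T1,T2}. In characteristic not $2$, one has $k=1$ and $\al+\bt=1$, and the algebra is $3\mathrm{C}(\al,1-\al)$ or one of two $4$-dimensional algebras with $\al=\frac13$.

These classifications rely on primitivity, which makes the projection onto $A_1(a)$ a scalar. Much less is known without it. Yabe \cite{Y2} treated the $2$-generated algebras of Jordan type, and even for that law a general non-primitive theory is posed as a problem by Cuypers in \cite{GS}. Non-primitive axes of Monster type do arise naturally, for example as double axes in Matsuo algebras \cite{GJMSS}. In this paper, axes are \emph{not} assumed to be primitive, and we assume neither finite dimension nor a Frobenius form.

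Section 2 fixes the definitions. In Section 3 we exclude even $k$, and in Section 4 we study a subalgebra with axet $X'(1+2)$ when $k$ is odd. In place of projections, we use elements whose adjoints commute with those of two axes. This gives our first result.

\begin{thm}\label{A}
Let $\F$ have characteristic not $2$, and let $A$ be a $2$-generated $\mon{\al,\bt}$-axial algebra over $\F$, primitive or not, with axet $X'(k+2k)$. Then $k$ is odd and $\al+\bt=1$.
\end{thm}

The even axes of such an algebra form the regular axet $X(k)$. To bound $k$ we therefore need a theorem of Sakuma type for non-primitive axes, which is the subject of Section 5.

\begin{thm}\label{B}
Let $\F$ have characteristic $0$, let $\al+\bt=1$, and let $k$ be odd. If a $2$-generated $\mon{\al,\bt}$-axial algebra over $\F$, primitive or not, has axet $X(k)$, then $k$ divides $15$. If moreover $5$ divides $k$, then $\al\in\{\frac13,\frac23,\frac4{13},\frac9{13}\}$.
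\end{thm}

In Section 6 we realise every case left open by these two theorems, and so obtain the full list.

\begin{thm}\label{C}
Let $\F$ have characteristic $0$. There is a $2$-generated $\mon{\al,\bt}$-axial algebra over $\F$, not necessarily primitive, with axet $X'(k+2k)$ if and only if $\al+\bt=1$ and either
\begin{enumerate}
\item $k\in\{1,3\}$, or
\item $k\in\{5,15\}$ and $\al\in\{\frac13,\frac23,\frac4{13},\frac9{13}\}$.
\end{enumerate}
\end{thm}

The proofs use none of the classifications above. We determine the axets and the parameters, but we do not list the non-primitive algebras up to isomorphism. In odd characteristic, $k=1$ and $k=3$ occur whenever $\al+\bt=1$. For larger $k$ in odd characteristic we only reduce the problem to regular axets (Proposition \ref{glue}).

\section{Background}

Throughout, $\F$ has characteristic not $2$, and $\al,\bt\in\F\setminus\{0,1\}$ are distinct.

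\subsection{Axial Algebras}

Let $A$ be a commutative algebra over $\F$. We write $L_a$ for multiplication by $a\in A$, $A_\lm(a)$ for its $\lm$-eigenspace, and $A_S(a)=\bigoplus_{\lm\in S}A_\lm(a)$.

\begin{defn}
An \emph{$\mon{\al,\bt}$-axis} is an idempotent $a$ such that $A=A_{\{1,0,\al,\bt\}}(a)$ and $A_\lm(a)A_\mu(a)\subseteq A_{\lm\star\mu}(a)$, where $\star$ is given in Table \ref{law}. It is \emph{primitive} if $A_1(a)=\GenG{a}$. An \emph{$\mon{\al,\bt}$-axial algebra} is a commutative algebra with a generating set of such axes.
\end{defn}

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$\star$&$1$&$0$&$\al$&$\bt$\\ \hline\hline
$1$&$1$&&$\al$&$\bt$\\ \hline
$0$&&$0$&$\al$&$\bt$\\ \hline
$\al$&$\al$&$\al$&$1,0$&$\bt$\\ \hline
$\bt$&$\bt$&$\bt$&$\bt$&$1,0,\al$\\ \hline
\end{tabular}
\caption{The fusion law $\mon{\al,\bt}$.}\label{law}
\end{table}

The \emph{Miyamoto involution} $\tau_a$ is the automorphism which fixes $A_{\{1,0,\al\}}(a)$ and negates $A_\bt(a)$. It is a polynomial in $L_a$, so it preserves every subalgebra containing $a$.

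\subsection{Axets}

Let $A=\GenA{a_0,a_1}$ be generated by two axes. Let $a_{2i}$ and $a_{2i+1}$ be the images of $a_0$ and $a_1$ under $(\tau_{a_0}\tau_{a_1})^i$, and put $\tau_i=\tau_{a_i}$. Then $a_j^{\tau_i}=a_{2i-j}$. The set $\{a_i: i\in\Z\}$ with this action is the \emph{axet} of $A$. We need the following two kinds from \cite{MS}.
\begin{enumerate}
\item The axet is $X(n)$ if $a_i=a_j$ exactly when $i\equiv j \pmod n$.
\item The axet is $X'(k+2k)$ if, for a suitable order of the generators, $a_i=a_j$ exactly when $i\equiv j\pmod{4k}$, or when $i,j$ are even and $i\equiv j\pmod{2k}$.
\end{enumerate}

\subsection{The Foundations}

If we adjoin an identity $1$ to $A$, an axis $a$ remains an axis, with $1-a$ as an extra $0$-eigenvector. We always do this, and we identify $\F$ with $\F1$. Put
\[
\dl=\bt-\al,\quad r=1-2\al,\quad \rho=1-2\bt,\quad \kp=\tfrac12\al(1-\al),\quad \pi=\bt(1-\bt).
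\]
Then $\dl,\kp,\pi\neq0$, and
\[
r=\rho+2\dl,\qquad r^2+8\kp=1,\qquad \pi+\dl^2=2\kp+\dl r.
\]
As $\rho\ne r$, we have $\al+\bt=1$ if and only if $\rho^2=r^2$. Every idempotent $a$ satisfies
\[
(a-\al)^2=r(a-\al)+2\kp,\qquad (a-\bt)^2=\rho(a-\bt)+\pi .
\]
The next lemma is used throughout, often without reference. Part 1 is the Seress Lemma \cite{HRS1}, and part 4 is found in \cite{FMS}.

\begin{lem}\label{basic}
Let $a,b$ be axes and $w\in A$.
\begin{enumerate}
\item If $w\in A_{\{1,0\}}(a)$, then $L_w$ commutes with $L_a$.
\item If $\tau_a$ fixes $w$, then $(a-\al)w\in A_{\{1,0\}}(a)$.
\item The element $(a-\bt)w=(a-\bt)w^{\tau_a}$ is fixed by $\tau_a$. It is zero if and only if $w^{\tau_a}=-w$.
\item The element $(a-\bt)(b-\bt)$ is fixed by $\tau_a$ and $\tau_b$.
\end{enumerate}
\end{lem}
\begin{proof}
In part 1, $L_w$ preserves each eigenspace of $L_a$ by the fusion law. Parts 2 and 3 follow by writing $w$ as a sum of eigenvectors, and part 4 follows from part 3.
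\end{proof}

\section{The Even Case}

As in \cite[Section 4]{T2}, we start from the invariant element of Lemma \ref{basic}(4). It turns out that no projection map is needed.

\begin{prop}\label{even}
If $A$ has axet $X'(k+2k)$, then $k$ is odd.
\end{prop}
\begin{proof}
Let $w=a_1-a_{2k+1}\neq0$. The automorphism $(\tau_0\tau_1)^k$ fixes $a_0$ and swaps $a_1$ with $a_{2k+1}$, so it negates $w$. It also fixes $(a_0-\bt)(a_1-\bt)$. Hence $(a_0-\bt)w=0$, and so $\tau_0$ negates $w$. Since $\tau_1$ fixes $w$, the automorphism $(\tau_0\tau_1)^k$ multiplies $w$ by $(-1)^k$. Thus $k$ is odd.
\end{proof}

\begin{rem}
This proof works for every $C_2$-graded fusion law whose odd part is a single eigenvalue.
\end{rem}

\section{The Odd Case}

Suppose that $A$ has axet $X'(k+2k)$ with $k$ odd. Following \cite{T1}, we pass to the subaxet $X'(1+2)$ consisting of $a=a_0$, $b=a_k$ and $c=a_{-k}$, and we replace $A$ by $\GenA{1,a,b}$. Then $b^{\tau_a}=c\neq b$. Since $\tau_b$ fixes $a$, we have $A_\bt(b)=0$. So there is an automorphism $\sigma_b$ which fixes $A_{\{1,0\}}(b)$ and negates $A_\al(b)$, and similarly an automorphism $\sigma_c$.

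\begin{no}
An element is \emph{even} or \emph{odd} if $\sigma_b$ fixes or negates it. We write $w'=w^{\tau_a}$, and call $w$ \emph{symmetric} or \emph{antisymmetric} if $w'=w$ or $w'=-w$. Put
\[
e=a-\bt,\quad u=b-\al,\quad v=c-\al,\quad m=\tfrac12(u+v),\quad d=\tfrac12(u-v)\neq0.
\]
Write $e=h+x$ with $h$ even and $x$ odd, and let $y$ be the odd part of $v$. Finally, let $Z$ be the subalgebra $A_{\{1,0\}}(b)\cap A_{\{1,0\}}(c)$.
\end{no}

For $z\in Z$, the map $L_z$ commutes with $L_u$, $L_v$, $L_m$ and $L_d$. An even symmetric element lies in $Z$, and an odd symmetric element is annihilated by $u,v,m,d$. For any $w$, the element $uw$ is even, and the even part of $w$ is $\frac1{2\kp}(u-r)(uw)$. We have
\begin{equation}\label{md}
ed=0,\qquad md=\tfrac r2d,\qquad 2d^2=rm+2\kp-uv .
\end{equation}
Define
\[
\zeta=eu=ev=em,\qquad \theta=(a-\al)m=\zeta+\dl m .
\]
Then $uv,\zeta\in Z$ and $\theta\in A_{\{1,0\}}(a)$, so $L_\theta$ commutes with $L_e$. The formula for the even part and the equation $e^2=\rho e+\pi$ give
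\begin{equation}\label{hx}
2\kp h=(u-r)\zeta,\qquad \kp(x'-x)=\zeta d,\qquad hx=\tfrac\rho2x,\qquad x^2=\pi+\rho h-h^2 .
\end{equation}
If $\zeta d=0$, then $x$ and $h$ are symmetric. In that case $hd=-xd=0$ and $dh^2=h(hd)=0$. So
\begin{equation}\label{zd}
\zeta d=0\quad\Longrightarrow\quad x'=x,\quad h\in Z,\quad hd=0,\quad dx^2=\pi d .
\end{equation}

\begin{lem}\label{key}
We have $r(uv+\kp)y=0$ and $r(\zeta+\kp)x=\dl(ed^2-\zeta d)$.
\end{lem}
\begin{proof}
Suppose that $f^2=rf+2\kp$. Write $f=f_0+f_1$ with $f_0$ even and $f_1$ odd, so that $2f_0f_1=rf_1$. Let $z=uf=uf_0$. Then $uz=rz+2\kp f_0$, and the Seress Lemma gives $f_0(uz)=u(f_0z)=z(uf_0)=z^2$. Hence
\[
[L_f,L_z]u=f(uz)-z^2=f_1(uz)=r(z+\kp)f_1 .
\]
For $f=v$ the commutator vanishes, which is the first claim. For $f=e+\dl$ we have $z=\zeta+\dl u=\theta+\dl d$. So the right side is $r(\zeta+\kp)x$, and the left side is $\dl[L_e,L_d]u=\dl(ed^2-\zeta d)$.
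\end{proof}

\begin{lem}
We have $r\neq0$.
\end{lem}
\begin{proof}
Suppose that $r=0$. Then the symmetric element $ed^2$ equals the antisymmetric element $\zeta d$, so both vanish. By Lemma \ref{basic}(3), $d^2=0$. Thus $ud=md+d^2=0$, and $d$ is odd. By \eqref{zd}, $\theta x=\zeta x$. The equation $e(\theta x)=\theta(ex)$ now reads
\[
(h+x)(\zeta x)=\tfrac\rho2\zeta x+(\zeta+\dl u-\dl d)x^2 .
\]
Its even part is $\dl ux^2=x(\zeta x)-\zeta x^2$. So $ux^2$ is symmetric, which means that $dx^2=0$. This contradicts \eqref{zd}.
\end{proof}

Now put $g=y'-y$, $n=y'+y$ and $j=dg$. The element $g$ is antisymmetric, while $n$ and $j$ are symmetric.

\begin{lem}\label{table}
We have $\kp g=(uv+2\kp)d$, and the odd part of $g$ is $-\frac12y$. Further,
\[
mg=dn=\tfrac r2g,\quad mn=j,\quad mj=\tfrac12(rj+\kp n),\quad dj=\tfrac14(r^2+6\kp)g,\quad n^2=3j-rn .
\]
\end{lem}
\begin{proof}
Subtracting from $2\kp(v-y)=(u-r)(uv)$ its image under $\tau_a$ gives the first claim. The odd part of $d$ is $-\frac12y$, and $(uv)y=-\kp y$ by Lemma \ref{key}. This gives the second claim. As $uv\in Z$, we get $mg=\frac r2g$ from \eqref{md}. From $uy=vy'=0$ we get $my=-dy$ and $my'=dy'$, so $dn=mg$ and $mn=dg$.

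Next, $ug=\frac r2g+j$, and the even part of $g$ is $g+\frac12y=\frac14(3g+n)$. Hence
\[
\tfrac\kp2(3g+n)=(u-r)(ug)=mj+dj-\tfrac r2j-\tfrac{r^2}4g .
\]
The symmetric and antisymmetric parts give $mj$ and $dj$.

Finally, $vy=-vg=ug-rg$. Its even part is $y^2=j-\frac r2y'$, and its odd part is $\frac r2y$. The element $y'-\frac12y$ is even, and $v(y'-\frac12y)=-\frac12vy$. Taking odd parts, $y(y'-\frac12y)=-\frac r4y$. Therefore $n^2=2y^2+(y^2)'-\frac r2y=3j-rn$.
\end{proof}

\begin{lem}\label{ey}
We have $\zeta d=\zeta g$, $\;2\kp hy=-r\zeta y$ and $\kp en=2\kp ey=\zeta(2j-rn)$.
\end{lem}
\begin{proof}
By \eqref{hx}, $2\kp vh=\zeta(uv-rv)$, and the odd part of this is $2\kp hy=-r\zeta y$. The even part of $ve=\zeta$ is $(v-y)h+xy=\zeta$. Hence $ey=\zeta-vh+2hy$, and by \eqref{md},
\[
2\kp ey=\zeta(2\kp-uv+rv-2ry)=\zeta(2d^2-rn)+r\zeta(g-d).
\]
Since $ey=ey'$ is symmetric, $\zeta d=\zeta g$. Multiplying by $d$ gives $\zeta d^2=\zeta j$, and the last claim follows.
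\end{proof}

We now split into two cases. In the primitive setting of \cite{T1}, they correspond to $bc\neq0$ and $bc=0$.

\begin{lem}\label{case1}
If $y\neq0$, then $\al+\bt=1$.
\end{lem}
\begin{proof}
By Lemma \ref{table}, $g\neq0$ and $n\neq0$. The space $I=\GenG{g,n,j}$ is invariant under $L_u$ and $L_v$, and it is generated under these maps by $g$, and also by $n$. Put $\ep=-\rho/r$. By \eqref{hx}, the antisymmetric part of the second equation of Lemma \ref{key} is $r(\zeta+\kp)(\zeta d)=2\kp\dl\,\zeta d$. That is, $(\zeta-\ep\kp)(\zeta g)=0$. Thus $\zeta-\ep\kp$ annihilates $\zeta I$.

We claim that $w=(\zeta-\ep\kp)y$ satisfies $xw=hw=0$. Let $d_0$ be the even part of $d$. The even parts of $ed=0$ and $e(\zeta d)=0$ are
\[
xy=2hd_0,\qquad x(\zeta y)=2h(\zeta d_0).
\]
On even elements $2\kp L_h=(L_u-r)L_\zeta$, which commutes with $L_\zeta$. So $x(\zeta y)=\zeta(xy)$. As $xy\in\zeta I$ by Lemma \ref{ey}, we get $xw=0$.

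By \eqref{hx}, $e^{\sigma_b}=\frac1\kp(u-r)\zeta-e$, and likewise $e^{\sigma_c}=\frac1\kp(v-r)\zeta-e$. As $u^{\sigma_c}=u-2y'$,
\[
e^{\sigma_b\sigma_c}=e+\tfrac2\kp\zeta(d-y')=h+\bigl(x-\tfrac2\kp\zeta y\bigr).
\]
This element satisfies the same quadratic equation as $e$, and the odd part of that equation gives $h(\zeta y)=\frac\rho2\zeta y$. By Lemma \ref{ey}, $hw=\frac12(\rho+\ep r)\zeta y=0$, as claimed.

Thus $ew=0$, so $w$ is antisymmetric and $(\zeta-\ep\kp)n=0$. Hence $L_\zeta=\ep\kp$ on $I$, and $en=\ep(2L_m-r)n$. Let $J=\GenG{n,j}=\GenG{n,\theta n}$. Since $L_e$ commutes with $L_\theta$, we have $L_e=\ep(2L_m-r)$ on all of $J$. In other words,
\[
L_a=\tfrac12\bigl(1+\ep(4L_m-r)\bigr)\quad\text{on } J .
\]
By Lemma \ref{table}, $(4L_m-r)^2=r^2+8\kp=1$ on $J$. So if $L_a$ has an eigenvalue $0$ or $1$ on $J$, then $\ep^2=1$ and we are done.

Otherwise $J\subseteq A_\al(a)$. As $\al\neq\frac12$, we have $\ep\neq0$, so $L_m$ is a scalar $\lm$ on $J$ and $j=\lm n$. The fusion law forces $n^2=3j-rn$ to vanish, so $r=3\lm$. The formula for $mj$ now gives $\kp=-\lm^2$, and the formula for $dj$ gives $r^2+6\kp=2\lm r$. Hence $3\lm^2=0$ and $r=0$, a contradiction.
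\end{proof}

\begin{lem}\label{case2}
If $y=0$, then $\al+\bt=1$.
\end{lem}
\begin{proof}
Now $u,v,\theta\in Z$. Lemmas \ref{table} and \ref{ey} give $(uv)d=-2\kp d$ and $\zeta d=0$, so \eqref{zd} applies. Put $t=d^2\in Z$. By \eqref{md}, $dt=\frac14d$. Since $L_d$ commutes with $L_t$, $L_h$ and $L_m$,
\[
t^2=\tfrac14t,\qquad ht=0,\qquad mt=\tfrac r2t .
\]
As $\theta$ is even, $L_\theta$ commutes with both $L_{h+x}$ and $L_{h-x}$, and hence with $L_h$ and $L_x$. Put
\[
w=et=xt,\qquad z=\tfrac r\dl(\theta+\kp),\qquad \xi=\tfrac r\dl\bigl(\tfrac12\dl r+\kp\bigr).
\]
On $d$, and hence on $t$, $w$ and $xw$, the element $\theta$ acts as $\frac12\dl r$ and $z$ acts as $\xi$. Lemma \ref{key} says that $w=zx$. So $hw=\frac\rho2w$ and $d(xw)=z(dx^2)=\xi\pi d$.

\emph{Step 1.} We have $L_e^2t=\frac\rho2w+xw$ and $L_e^3t=\frac\rho2L_e^2t+h(xw)+x(xw)$. The elements $w$ and $x(xw)$ are odd and symmetric. So $L_d$ sends $t$, $L_et$, $L_e^2t$, $L_e^3t$ to $\frac14d$, $0$, $\xi\pi d$, $\frac\rho2\xi\pi d$ respectively. As $t$ is symmetric, $(L_e^2-\rho L_e-\pi)(L_e+\dl)t=0$. Multiplying by $d$, we obtain
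\begin{equation}\label{xi}
\xi\bigl(\dl-\tfrac\rho2\bigr)=\tfrac\dl4 .
\end{equation}
With $2\dl=r-\rho$ and $8\kp=1-r^2$, this becomes
\begin{equation}\label{curve}
\rho^2=r^2(r-2\rho)^2 .
\end{equation}
In particular $\rho\neq0$, and so $\xi\neq\frac14$. Let a subscript $\al$ denote the component in $A_\al(a)$, and put
\[
p=-2\kp t_\al=(L_e^2-\rho L_e-\pi)t=xw-\tfrac\rho2w-\pi t .
\]
Then $dp=\pi(\xi-\frac14)d$, so $p\neq0$.

\emph{Step 2.} We show that $(\theta e)p=\theta(ep)$. As $z$ and $ze$ lie in $A_{\{1,0\}}(a)$, the map $\Delta=L_{ze}-L_zL_e$ vanishes on $A_{\{1,0\}}(a)$ and preserves $A_\al(a)$. So it is enough to show that $\Delta t=0$.

We have $ze=zh+w$. Also $(zh)t=0$, because $zh\in Z$ and $(zh)d=z(hd)=0$. Thus $\Delta t=tw-\xi w$. This element is odd and lies in $A_\al(a)$, so $(h+\dl)(\Delta t)=0$. On the other hand, $w+\dl t=(a-\al)t\in A_{\{1,0\}}(a)$, and the Seress Lemma gives
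\[
e\bigl(tw+\tfrac\dl4t\bigr)=(w+\dl t)w .
\]
The odd part of this is $(h-\dl)(tw)=-\frac\dl4w$. By \eqref{xi}, $(h-\dl)(\Delta t)=0$. Hence $\Delta t=0$.

\emph{Step 3.} We have $-2\kp m_\al=(a-\al)\theta-r\theta-2\kp m$, and $((a-\al)\theta)p=0$ by Step 2. Since $m_\al p$ has no $\al$-component,
\begin{equation}\label{mp}
\tfrac12\dl r^2p+2\kp(mp)_\al=0 .
\end{equation}
Let $q=p+\frac\rho2w\in Z$ be the even part of $p$. The even part of $(e+\dl)p=0$ is $(h+\dl)q=\frac\rho2xw$. Multiplying by $m$ and using $\theta=m(h+\dl)$, we get $\dl rq=\rho\,m(xw)$. Therefore
\[
\rho\,mp=\dl r\bigl(p+\tfrac\rho2w\bigr)-\tfrac12\rho\pi r\,t .
\]
Here $2\kp t_\al=-p$ and $2\kp w_\al=\dl p$. So \eqref{mp}, multiplied by $\rho$, gives
\[
0=\tfrac12\rho\dl r^2+2\kp\dl r+\tfrac12\rho r(\dl^2+\pi)=r^2(\rho\dl+\kp)=\tfrac18r^2\bigl(1-(r-2\rho)^2\bigr).
\]
Now \eqref{curve} gives $\rho^2=r^2$.
\end{proof}

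\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{even}, $k$ is odd. Lemmas \ref{case1} and \ref{case2} then give $\al+\bt=1$.
\end{proof}

\section{The Regular Case}

In this section $\F$ has characteristic $0$, $\al+\bt=1$, and $A$ has axet $X(k)$ with $k$ odd. The notation of Section 4 is dropped. If $k'$ divides $k$, then $\GenA{a_0,a_{k/k'}}$ has axet $X(k')$. So we may assume that
\[
k \text{ is a prime at least } 5,\quad\text{or}\quad k=9,\quad\text{or}\quad k=25,
\]
and we must show that $k=5$ and find $\al$. Extending scalars, we take $\F$ to be algebraically closed.

As in Sakuma's argument, we get a relation by computing an invariant element with respect to one axis. Here it is a relation between products of three axes, and we solve it on the eigenspaces of the rotation.

\subsection{A Relation}

\begin{no}
Indices lie in $\Z/k\Z$, and \emph{unit} refers to this ring. Put
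\[
e_i=\frac{a_i-\bt}{\dl},\qquad K=\frac{\kp}{\dl^2}\neq0,\qquad\text{so that}\qquad e_i^2=2K-e_i,\qquad 1+8K=\dl^{-2}.
\]
Let $P=L_{e_0}$, and let $T\in\GenG{\tau_0\tau_1}$ be the automorphism with $Te_i=e_{i+1}$. Put $c_j=\frac12(T^j+T^{-j})$, $c=c_1$ and $\be_j=c_je_0$. Let $\ell$ be the prime dividing $k$. We write $\equiv$ for congruence modulo the subalgebra $B$ of fixed points of $T^{k/\ell}$.
\end{no}

By Lemma \ref{basic}(4), $e_ie_{i+l}=e_ie_{i-l}$ is fixed by $T^l$, so it lies in $B$ when $l\ne0$. For a unit $j$, the element $s_j=e_0e_j$ is fixed by every $\tau_i$. For a unit $j$ and any $l$, define
\[
t_l^{(j)}=P(e_je_{j+l})\quad(l\neq0),\qquad t_0^{(j)}=2Ke_0 .
\]
This depends only on $\pm l$ and on $\pm j$ modulo $\ell$, and it equals $Ps_l$ when $l$ is a unit. So it is independent of $j$ unless $k=25$ and $l$ is a non-zero multiple of $5$. In all other cases we write it as $t_l$.

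If $\tau_0$ fixes $w$, then $P(T^lw)=P(c_lw)$ and $\be_lw=c_lP(T^lw)$. For $j\neq0$, the element $\theta_j=(P+1)\be_j=e_0e_j+\be_j$ lies in $A_{\{1,0\}}(a_0)$. On that subspace, $N=P^2+P-2K$ vanishes. For a unit $j$, we deduce
\begin{equation}\label{N}
Ns_j=-N\be_j=c_jt_0-t_j-s_j,\qquad Pt_j=c_jt_0-2t_j+(2K-1)s_j .
\end{equation}

\begin{lem}\label{S}
For a unit $j$ and any $l$,
\[
P(T^lt_j)\equiv c_jt_l^{(j)}-\tfrac12\bigl(t_{l-j}^{(j)}+t_{l+j}^{(j)}\bigr)-[l=0]\,t_j,\qquad P(T^lt_0)\equiv-[l=0]\,t_0,
\]
where $[l=0]$ is $1$ if $l=0$ and $0$ otherwise. Also $P(Tt_3)\equiv c_3t_1-\frac12(t_2+t_4)$, even if $k=9$. With $D=ct_1-\frac12(t_0+t_2)$, we have the exact equations
\[
P(Tt_1)=s_1^2+\tfrac12s_1+D,\qquad P(T^2t_1)=s_1s_2+ct_2-\tfrac12(t_1+t_3).
\]
\end{lem}
\begin{proof}
The formula for $t_0$ is clear, and the case $l=0$ is \eqref{N}. For $j,l\neq0$, the Seress Lemma gives $P(\theta_je_l)=\theta_j(e_0e_l)$, that is,
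\[
P\bigl(e_l(e_0e_j)\bigr)=(e_0e_j)(e_0e_l)+\be_j(e_0e_l)-\tfrac12P(e_je_l+e_{-j}e_l).
\]
All remaining claims are instances of this. We use $P(e_j^2)=t_0-s_j$ when $l=\pm j$, and $Tt_3=e_1(e_0e_3)$ when $(j,l)=(3,1)$.
\end{proof}

Put $s=\frac12(e_{-1}e_2+e_1e_{-2})$ and $y=Ns+t_3-c_3t_0$. If $k\neq9$, then $s=s_3$ and $y\equiv0$ by \eqref{N}.

\begin{lem}\label{u}
Let $u_j=P(s_1s_j)$ and $f_1=-2s_1^2-\frac12(K+1)s_1+\frac32Ks_2+2K^2$. Then
\begin{align*}
2(u_1-f_1)&=(1-c)t_0-4ct_1+t_2+K\bigl[(c-c_2)t_0+(4c-2c_2-1)t_1+(2c+1)t_2\bigr],\\
2u_2&\equiv(1-2c_2)t_1-2ct_2+t_3\\
&\quad+K\bigl[-(c+c_3)t_0+(1+3c_2-c_3)t_1+(c-c_3)t_2+(1+c+c_2)t_3-y\bigr],\\
s_1t_1&=u_1+(1-c)D .
\end{align*}
\end{lem}
\begin{proof}
For $v,w$ fixed by $\tau_0$, we have
\[
(P-2K)\bigl((Pv+v)(Pw+w)\bigr)=-K\bigl[(P^2v+Pv)w+v(P^2w+Pw)+N(vw)\bigr].
\]
It suffices to check this on eigenvectors. If $v,w$ both lie in $A_1(a_0)$, or both in $A_0(a_0)$, then each side is $-4K^2vw$. In every other case each side is zero by the fusion law.

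Taking $v=\be_1$ and $w=\be_j$ for $j=1,2$, we get
\begin{equation}\label{cubic}
(P-2K)(\theta_1\theta_j)=-K\bigl[c_jP(T^jt_1)+c_jt_1+cP(Tt_j)+ct_j+N(\be_1\be_j)\bigr].
\end{equation}
Here
\[
\theta_1\theta_j=s_1s_j+c_jt_1+ct_j+\be_1\be_j,\qquad \be_1^2=\tfrac12(s_2+2K-\be_1),\qquad \be_1\be_2=\tfrac12(s_1+s).
\]
By \eqref{N} and Lemma \ref{S},
\begin{align*}
P(\theta_1^2)&=u_1+2s_1^2+\tfrac12s_1+2ct_1-\tfrac12(t_0+t_2),\\
2N(\be_1^2)&=(c+c_2)t_0-t_1-t_2-s_1-s_2,\\
P(\theta_1\theta_2)&\equiv u_2+c_2t_1+ct_2-\tfrac12(t_1+t_3),\\
2N(\be_1\be_2)&\equiv(c+c_3)t_0-t_1-t_3+y .
\end{align*}
Substituting these in \eqref{cubic} and using $2c_ic_j=c_{i+j}+c_{i-j}$ gives $u_1$ and $u_2$. The last claim is the equation $P(\theta_1s_1)=\theta_1t_1$.
\end{proof}

Define the polynomials
\begin{align*}
R_0(x)&=4-x^2+2K(1-x^2),& R_1(x)&=-(2x^2+7x+4)-K(x^3+4x^2-9x-15),\\
R_2(x)&=4x+5+K(x^3+x^2+1),& R_3(x)&=-2+K(3-x^2).
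\end{align*}

\begin{prop}\label{R}
For every unit $j$, we have $\sum_{i=0}^3R_i(2c_j)\,t_{ij}\equiv-2Ky$.
\end{prop}
\begin{proof}
Relabelling the axes by $i\mapsto ij$ changes neither $B$ nor $y$ modulo $B$. (For $k=9$, it fixes each of $s$, $t_3$ and $c_3$.) So we may take $j=1$.

Let $w=\theta_1^2=s_1^2+2ct_1+\frac12(s_2+2K-\be_1)$. As $w\in A_{\{1,0\}}(a_0)$, we have $P(\be_1w)=s_1w$. By Lemma \ref{u},
\[
s_1w\equiv2cu_1+2c(1-c)D-\tfrac12ct_1 .
\]
Since $\be_1s_1^2=cu_1$ and $2\be_1(ct_1)=c\bigl(Pt_1+P(T^2t_1)\bigr)$, we have $\be_1w=f+cv$ exactly, where
\begin{align*}
f&=f_1+s_1s_2+(2K-1)s_1-\tfrac14s_2-\tfrac12K,\\
v&=(u_1-f_1)+(c+\tfrac12)(t_0+t_2)-\tfrac52t_1-\tfrac12t_3+\tfrac14e_0 .
\end{align*}
We expand $cv$ in terms of the $c_lt_j$ and apply Lemma \ref{S}. The terms in $t_4$ cancel, and
\begin{align*}
Pf&=u_2-2u_1+(K-\tfrac14)t_0+\tfrac32(K-1)t_1+(\tfrac32K-\tfrac14)t_2,\\
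P(cv)&\equiv(\tfrac34-c+\tfrac12c_2)t_0+(2-\tfrac52c+c_2-\tfrac12c_3)t_1+(\tfrac12-c+\tfrac12c_2)t_2\\
&\quad+K\bigl[(c+\tfrac12c_2)t_0-(\tfrac{11}4+c-\tfrac12c_2)t_1-(\tfrac14-c-\tfrac12c_2)t_2-(\tfrac34+\tfrac12c)t_3\bigr].
\end{align*}
So the equation $Pf+P(cv)-s_1w=0$ becomes
\begin{align*}
0&\equiv u_2-2(1+c)u_1-\tfrac12(1+c)t_1-\tfrac14t_2\\
&\quad+K\bigl[(c^2+c+\tfrac12)t_0+(c^2-c-\tfrac74)t_1+(c^2+c+\tfrac34)t_2-(\tfrac12c+\tfrac34)t_3\bigr].
\end{align*}
Substituting $u_1$ and $u_2$ from Lemma \ref{u} and multiplying by $-4$ gives the result.
\end{proof}

\subsection{The Eigenspaces of the Rotation}

\begin{no}
For a primitive $k$th root of unity $\om$, let $c_j(\om)=\frac12(\om^j+\om^{-j})$, and let $c(\om)$ be the function $j\mapsto c_j(\om)$. Let $\Phi_\om$ be the space of linear maps $\phi\colon A\to\F$ with $\phi T=\om\phi$. Each such $\phi$ gives a function $j\mapsto\phi(t_j)$, where $j$ is a unit or zero. Let $S_\om$ be the space of these functions.
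\end{no}

As $\tau_0$ fixes each $t_j$, we have $S_\om=S_{\om^{-1}}$. We write $\Omega$ for the set of primitive $k$th roots of unity up to inversion. Every $\phi\in\Phi_\om$ vanishes on $B$, so by Proposition \ref{R},
\begin{equation}\label{rel}
\sum_{i=0}^3R_i\bigl(2c_j(\om)\bigr)\,\phi(t_{ij})=-2K\phi(y)\quad\text{for all units } j.
\end{equation}
The right side is zero if $k\neq9$.

For $\phi\in\Phi_\om$ and a primitive $k$th root of unity $\eta$, define $\phi_\eta=-\sum_l\eta^{-l}\phi PT^l\in\Phi_\eta$. By Lemma \ref{S}, $\phi_\eta(t_0)=\phi(t_0)$, and for units $j$,
\begin{equation}\label{move}
\phi_\eta(t_j)=\phi(t_j)+\bigl(c_j(\eta)-c_j(\om)\bigr)\,\hat\phi_j(\eta),\qquad\text{where }\ \hat\phi_j(\eta)=\sum_{l\in\Z/k\Z}\eta^l\phi\bigl(t_l^{(j)}\bigr).
\end{equation}
If $k\neq25$, then $\hat\phi_j=\hat\phi$ does not depend on $j$. Since $e_0\notin B$, some $\Phi_\om$ contains a map with $\phi(e_0)\neq0$. Passing to $\phi_\eta$, we see that every $\Phi_\om$ does.

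Our aim is to show that every $\phi\in\Phi_\om$ has the form
\begin{equation}\label{form}
\phi(t_j)=U+Vc_j(\om)\ \text{ for all units } j,\qquad \phi(t_0)=U+2V+E,
\end{equation}
with $U,V,E\in\F$. For $k\neq9$, substituting \eqref{form} into the left side of \eqref{rel} gives $G(2c_j(\om))$, where
\begin{equation}\label{G}
G(x)=3(U+V)(1-x-x^2)+3KU(7+3x-2x^2)+3KV(1+x)+ER_0(x).
\end{equation}

\begin{lem}\label{prime}
If $k$ is prime, then \eqref{form} holds.
\end{lem}
\begin{proof}
Here $\hat\phi$ is the Fourier transform of $j\mapsto\phi(t_j)$, so it suffices to show that $\hat\phi$ is constant on $\Omega\setminus\{\om\}$. Call $\om$ \emph{bad} if this fails for some $\phi\in\Phi_\om$, and suppose that $\om$ is bad. Then $k\geq7$.

Given $\eta\neq\om$ in $\Omega$, choose $\xi\neq\om$ with $\hat\phi(\xi)\neq\hat\phi(\eta)$. The transform of $c(\eta)-c(\om)$ is $\frac k2$ at $\eta$, $-\frac k2$ at $\om$, and zero elsewhere. So by \eqref{move}, the map $(\phi_\eta)_\xi-\phi_\xi\in\Phi_\xi$ gives the function
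\[
\bigl(\hat\phi(\eta)-\hat\phi(\xi)\bigr)\bigl(c(\eta)-c(\om)\bigr).
\]
Thus $c(\eta)-c(\om)\in S_\xi$. By \eqref{move} again, this holds for every $\xi\neq\om,\eta$, so all such $\xi$ are bad. Varying $\eta$, every element of $\Omega$ is bad. Hence $c(\eta)-c(\om)\in S_\xi$ for all distinct $\om,\eta,\xi\in\Omega$.

By \eqref{rel} with $j=1$, for each $x=2c_1(\xi)$ the polynomial
\[
R_3(x)(z^3-3z)+R_2(x)z^2+R_1(x)z
\]
takes the same value at all $z=2c_1(\eta)$ with $\eta\neq\xi$. If $k\geq11$, there are at least four such $z$. So $R_3(x)=0$ for at least five values of $x$, which is impossible.

If $k=7$, then $x$ and the two values $z_1,z_2$ are the roots of $X^3+X^2-2X-1$. So $z_1+z_2=-1-x$ and $z_1^2+z_1z_2+z_2^2=3+x$, and we get
\[
0=xR_3(x)-(1+x)R_2(x)+R_1(x)=-(6x^2+18x+9)-K(4x^2-4x-11).
\]
The right side is a non-zero polynomial of degree at most $2$ with three roots, a contradiction.
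\end{proof}

\begin{lem}\label{25}
If $k=25$, then \eqref{form} holds.
\end{lem}
\begin{proof}
The units up to sign are the $2^i$ with $i\in\Z/10\Z$, and $3=-2^{-3}$. So \eqref{rel} for $j=2^i$ involves $\phi(t_0)$ and the exponents $i-3$, $i$ and $i+1$. Its coefficient at $i-3$ is $R_3(2c_j(\om))$, which vanishes for at most one $i$. Six consecutive values of $i$ avoiding that one give a triangular system. Hence the functions in $S_\om$ which vanish at $0$ form a space of dimension at most $4$.

Now consider the $10$-dimensional space of functions on the units with $f(-j)=f(j)$, with the form $(f,g)=\sum_jf(j)g(j)$. Let $C$ be the $2$-dimensional subspace of functions that depend only on $j$ modulo $5$. The value of $c_5(\om)$ splits $\Omega$ into two families $\Omega_1,\Omega_2$ of size five. Let $W_i$ be spanned by the $c(\eta)$ with $\eta\in\Omega_i$.

A family has the form $\{\eta\zeta^m : m\in\Z/5\Z\}$ with $\zeta=\eta^5$. The function $\sum_m\lm_mc(\eta\zeta^m)$ vanishes on the residue class of $j$ modulo $5$ if and only if $\sum_m\lm_m\zeta^{mj}=\sum_m\lm_m\zeta^{-mj}=0$. So the only linear relation between the five functions of a family is that their sum is zero, and any two of them are independent on each residue class. It follows that $C$, $W_1$ and $W_2$ are the eigenspaces of the self-adjoint map $f(j)\mapsto f(j+5)+f(j-5)$. In particular they are mutually orthogonal, and $CW_i\subseteq W_i$.

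Fix distinct $\eta,\xi\in\Omega_1$. Put $f=c(\eta)-c(\xi)$, and let $\lm(\phi)=\sum_jf(j)\phi(t_j)$, summed over the units. For $\om\in\Omega_2$ and $\phi\in\Phi_\om$, the functions $j\mapsto\hat\phi_j(\eta)$ and $j\mapsto\hat\phi_j(\xi)$ lie in $C$. They differ by the constant $\lm(\phi)$, because the terms with $5\mid l$ cancel. By \eqref{move}, the map $\phi_\eta-(\phi_\xi)_\eta\in\Phi_\eta$ vanishes on $t_0$, and on the units it gives
\[
\lm(\phi)\bigl(c(\eta)-c(\om)\bigr)\quad\text{modulo } Cf .
\]
As $Cf\subseteq W_1$ and $c(\eta)\notin Cf$, the five functions $c(\eta)-c(\om)$ with $\om\in\Omega_2$ are independent modulo $Cf$. By the first paragraph, $\lm$ must vanish on $\Phi_\om$ for some $\om\in\Omega_2$. Moving within $\Omega_2$ by \eqref{move} changes a function by an element of $W_2$, which is orthogonal to $f$. So $\lm$ vanishes on $\Phi_\om$ for every $\om\in\Omega_2$.

The possible $f$ span $W_1$, and we may swap the two families. Hence, on the units, $S_\om\subseteq C+W_i$ whenever $\om\in\Omega_i$. Now take $\phi\in\Phi_\om$, and take $\eta$ in the family not containing $\om$. By \eqref{move}, the function
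\[
\phi(t_j)-\hat\phi_j(\eta)c_j(\om)=\phi_\eta(t_j)-\hat\phi_j(\eta)c_j(\eta)
\]
lies in $(C+W_1)\cap(C+W_2)=C$. So $\phi(t_j)$ equals $U'+V'c_j(\om)$ for $j\equiv\pm1\pmod5$, and $U+Vc_j(\om)$ for $j\equiv\pm2\pmod 5$.

By \eqref{rel} for $j\equiv\pm1\pmod 5$, the polynomial
\[
G(x)+R_1(x)\bigl(U'-U+\tfrac12(V'-V)x\bigr)
\]
has five roots. Its degree is at most $4$, so it is zero. As $\deg R_1=3$ and $\deg G\leq2$, we get $U'=U$ and $V'=V$.
\end{proof}

\begin{lem}\label{9}
If $k=9$, then \eqref{form} holds, and
\[
(3K-1)U+(K-1)V=0,\qquad 3(1+2K)U+3V+(1+3K)E=0 .
\]
\end{lem}
\begin{proof}
Put $x_j=2c_j(\om)$. For units $j$, we have $x_j+x_{2j}+x_{4j}=0$, $\,x_j^2=x_{2j}+2$ and $x_jx_{2j}=x_j-1$. The functions $1,x_j,x_{2j}$ form a basis of the functions on the units up to sign. So we can attach to $\phi\in\Phi_\om$ a tuple $(U,p,q,W,Y)$ by
\[
\phi(t_j)=U+px_j+qx_{2j}\ \text{ for units } j,\qquad \phi(t_3)=W,\qquad \phi(t_0)=Y .
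\]
Put $\lm=6(K-1)$, $\nu=5K-14$ and $g=Y-W-5p$. The left side of \eqref{rel} does not depend on $j$, so its coefficients at $x_j$ and $x_{2j}$ vanish. This gives
\begin{gather}
3(3K-1)U+\lm p+\nu q=0,\label{9a}\\
(2+3K)U-(7K-2)p-(8K-15)q+KW+(1+2K)Y=0.\label{9b}
\end{gather}
We have $\hat\phi(\om^2)=Y-W-3p+6q$ and $\hat\phi(\om^4)=Y-W-3p-3q$. By \eqref{move}, the tuples of $\phi_{\om^2}$ and $\phi_{\om^4}$, each taken with respect to its own root of unity, have the same $U$ and $Y$ as $\phi$. Their pairs $(p,q)$ exceed that of $\phi$ by
\begin{equation}\label{diff}
\tfrac12(2g+14q,\;g+4q)\qquad\text{and}\qquad\tfrac12(g-5q,\;-g-q)
\end{equation}
respectively. These tuples also satisfy \eqref{9a}, so
\begin{equation}\label{9c}
\lm(2g+14q)+\nu(g+4q)=0,\qquad \lm(g-5q)-\nu(g+q)=0 .
\end{equation}

We claim that a solution of \eqref{9a}, \eqref{9b} and \eqref{9c} with $U=Y=0$ has $p=q=0$. If $K=1$, these equations give $q=g=0$ and $W=5p$, so $0=g=-10p$. Suppose that $K\neq1$ and $(p,q)\neq(0,0)$. By \eqref{9a} we may scale so that $(p,q)=(\nu,-\lm)$. Adding the equations \eqref{9c} gives $g=p-3q$, and so $W=3q-6p$. Now \eqref{9b} and the second equation of \eqref{9c} become
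\[
35K^2-72K-62=0,\qquad 233K^2-322K+8=0 .
\]
The first polynomial is irreducible over $\Q$ and is not proportional to the second, so they have no common root. This proves the claim.

The three linear conditions hold for the tuple of every map in every $\Phi_\om$, and so also for differences of such tuples. By the claim, both vectors in \eqref{diff} are zero. Thus $g=q=0$, and \eqref{form} holds with $V=2p$. Substituting $W=Y-5p$ in \eqref{9a} and \eqref{9b} gives the stated equations.
\end{proof}

\begin{prop}\label{end}
We have $k=5$ and $K\in\{1,\frac{18}{25}\}$.
\end{prop}
\begin{proof}
We may assume that $(k,K)\neq(5,1)$. Fix $\om$. By Lemmas \ref{prime}, \ref{25} and \ref{9}, every $\phi\in\Phi_\om$ has the form \eqref{form}. We first show that $\dim S_\om=1$.

If $k=5$, then $G$ is divisible by $x^2+x-1$. Its remainder is
\[
3K(5U+V)(1+x)+E\bigl(3+(1+2K)x\bigr).
\]
As $K\neq1$, we get $E=0$ and $V=-5U$.

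If $k\neq5,9$, then $G$ has at least three roots, so $G=0$. Its coefficients at $x$ and $x^2$ give the equations of Lemma \ref{9}, with $(1+2K)E$ in place of $(1+3K)E$. So for every $k>5$ there is $\mu\in\F$ with
\begin{equation}\label{mu}
U=(1-K)\mu,\qquad V=(3K-1)\mu,\qquad 6K(2-K)\mu+(1+nK)E=0,
\end{equation}
where $n=3$ if $k=9$ and $n=2$ otherwise. The two coefficients in the last equation cannot both vanish. Thus $\dim S_\om=1$ in all cases.

Choose $\phi\in\Phi_\om$ with $\phi(e_0)=1$, so that $\phi(t_0)=2K$. For a unit $j$, the map $\phi L_{s_j}$ lies in $\Phi_\om$ and sends $e_0$ to $\phi(t_j)$. As $\dim S_\om=1$, it follows that $\phi(s_jt_j)=\phi(t_j)^2$. On the other hand, Lemma \ref{u} gives, after relabelling,
\[
2s_jt_j\equiv K(1+c_j-2c_j^2)t_0+\bigl(K(1+4c_j-4c_j^2)-2c_j-2c_j^2\bigr)t_1^{*}+\bigl(K(1+2c_j)+c_j\bigr)t_{2j},
\]
where $t_1^{*}=t_j$. Applying $\phi$, we see that each $c_j(\om)$ is a root of $H_0+H_1X+H_2X^2$, where
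\begin{align*}
H_0&=2U^2-2KU+KV-2K^2,\\
H_1&=4UV-(6K-1)U+(K+1)V-2K^2,\\
H_2&=2V^2+(4K+2)U-(6K-2)V+4K^2 .
\end{align*}

Let $k=5$. Then $U=-\frac29K$ and $V=\frac{10}9K$, and the quadratic is a multiple of $4X^2+2X-1$. So $0=4H_0+H_2=\frac8{81}K(18-25K)$, and $K=\frac{18}{25}$.

Suppose that $k>5$. Then $H_0=H_1=H_2=0$, and in particular $\mu\neq0$. By \eqref{mu},
\begin{align*}
0=H_0+H_1+H_2&=2K\mu(4K\mu+3-4K),\\
0=2H_1+H_2&=2\mu\bigl((3K-1)(3-K)\mu-2K(K-1)\bigr).
\end{align*}
The first equation gives $\mu=\frac{4K-3}{4K}$. The second equation and $H_0=0$ then become
\[
20K^3-57K^2+42K-9=0,\qquad 40K^4-110K^3+91K^2-42K+9=0 .
\]
Their sum is $2K^2(20K^2-45K+17)=0$. The quadratic factor is irreducible over $\Q$. By Gauss's Lemma it does not divide the cubic, since $17\nmid9$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{end} and the reduction at the start of this section, $k$ is not divisible by $9$, by $25$, or by a prime greater than $5$. So $k$ divides $15$. If $5$ divides $k$, then $(1-2\al)^{-2}=1+8K$ is $9$ or $\frac{169}{25}$. Hence $\al\in\{\frac13,\frac23,\frac4{13},\frac9{13}\}$.
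\end{proof}

\section{The Examples}

Let $\al+\bt=1$. We use the following known $\mon{\al,\bt}$-axial algebras. The first two exist in every characteristic other than $2$, and we take the last two in characteristic $0$.
\begin{enumerate}
\item Turner's algebra $3\mathrm{C}(\al,1-\al)$ has axet $X'(1+2)$ \cite[Section 3]{T1}.
\item The algebra $3\mathrm{C}(\bt)$ of Jordan type $\bt$ has axet $X(3)$ \cite{HRS2}.
\item Rehren's algebra $5\mathrm{A}(\al,\frac{5\al-1}8)$ has axet $X(5)$ \cite{Reh,MM}. For $\al=\frac9{13}$ it has $\bt=\frac4{13}$.
\item In a Matsuo algebra with parameter $\eta\neq\frac12$, the sum of two orthogonal single axes is an $\mon{2\eta,\eta}$-axis, and its Miyamoto involution is the product of theirs \cite{GJMSS}. Take $\eta=\frac13$ and the transpositions of the symmetric group on $\Z/5\Z$. The five sums $a_i=(i-1\;\;i+1)+(i-2\;\;i+2)$ form an axet $X(5)$ with $(\al,\bt)=(\frac23,\frac13)$.
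\end{enumerate}
If $a$ is an $\mon{\al,\bt}$-axis, then $1-a$ is an $\mon{1-\al,1-\bt}$-axis with the same Miyamoto involution. This is the twist used in \cite{T1}. Applied to the last two examples, it gives the axet $X(5)$ for $\al=\frac4{13}$ and $\al=\frac13$.

Without primitivity, we may also combine two $\mon{\al,\bt}$-axial algebras $A=\GenA{a_0,a_1}$ and $A'=\GenA{b_0,b_1}$. Each eigenspace of $(a_i,b_i)$ in $A\oplus A'$ is the sum of the corresponding eigenspaces of $a_i$ and $b_i$. So $(a_i,b_i)$ is an $\mon{\al,\bt}$-axis, and its Miyamoto involution acts componentwise. We call $\GenA{(a_0,b_0),(a_1,b_1)}$ the \emph{diagonal} of $A$ and $A'$. Its $i$th axis is $(a_i,b_i)$.

\begin{prop}\label{glue}
Let $\F$ have characteristic not $2$, let $\al+\bt=1$, and let $k\geq3$ be odd. There is a $2$-generated $\mon{\al,\bt}$-axial algebra with axet $X'(k+2k)$ if and only if there is one with axet $X(k)$.
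\end{prop}
\begin{proof}
In an algebra with axet $X'(k+2k)$, the subalgebra $\GenA{a_0,a_2}$ has axet $X(k)$. Conversely, take the diagonal of $3\mathrm{C}(\al,1-\al)$ and an algebra with axet $X(k)$. Its $i$th and $j$th axes agree exactly when $i\equiv j\pmod k$ and either $i\equiv j\pmod 4$ or $i,j$ are both even. As $k$ is odd, this is the axet $X'(k+2k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The conditions are necessary by Theorem \ref{A}, Proposition \ref{glue} and Theorem \ref{B}. Conversely, $3\mathrm{C}(\al,1-\al)$ has $k=1$. The examples above give $X(3)$ for every $\al$, and $X(5)$ for the four listed values. For those values, the diagonal of the two has axet $X(15)$. Proposition \ref{glue} now gives skew algebras with $k=3$, $5$ and $15$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{FMMT} C.~Franchi, M.~Mainardis, J.~M\textsuperscript{c}Inroy and M.~Turner. The classification of the $2$-generated primitive axial algebras of Monster type. Preprint.
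\bibitem{FMS} C.~Franchi, M.~Mainardis and S.~Shpectorov. $2$-generated axial algebras of Monster type. arXiv:2101.10315.
\bibitem{GJMSS} A.~Galt, V.~Joshi, A.~Mamontov, S.~Shpectorov and A.~Staroletov. Double axes and subalgebras of Monster type in Matsuo algebras. arXiv:2004.11180.
\bibitem{GS} I.~Gorshkov and S.~Shpectorov. Axial algebras: questions and conjectures. arXiv:2606.30048.
\bibitem{HRS1} J.~I.~Hall, F.~Rehren and S.~Shpectorov. Universal axial algebras and a theorem of Sakuma. \emph{J. Algebra} 421, 2015.
\bibitem{HRS2} J.~I.~Hall, F.~Rehren and S.~Shpectorov. Primitive axial algebras of Jordan type. \emph{J. Algebra} 437, 2015.
\bibitem{MM} J.~M\textsuperscript{c}Inroy and A.~W.~Mir. A guide to the $2$-generated axial algebras of Monster type. arXiv:2512.24987.
\bibitem{MS} J.~M\textsuperscript{c}Inroy and S.~Shpectorov. From forbidden configurations to a classification of some axial algebras of Monster type. \emph{J. Algebra} 627:58--105, 2023.
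\bibitem{Reh} F.~Rehren. Generalised dihedral subalgebras from the Monster. \emph{Trans. Amer. Math. Soc.} 369, 2017.
\bibitem{Sak} S.~Sakuma. $6$-transposition property of $\tau$-involutions of vertex operator algebras. \emph{Int. Math. Res. Not.}, 2007.
\bibitem{T1} M.~Turner. Skew axial algebras of Monster type. arXiv:2303.09345.
\bibitem{T2} M.~Turner. Skew axial algebras of Monster type II. arXiv:2311.00520.
\bibitem{Y1} T.~Yabe. On the classification of $2$-generated axial algebras of Majorana type. \emph{J. Algebra} 619, 2023.
\bibitem{Y2} T.~Yabe. Universal decomposition algebras and the classification of $2$-generated non-primitive axial algebras of Jordan type. arXiv:2207.01225.
\end{thebibliography}

\end{document}
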